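\documentclass[a4paper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times,natbib,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\forb}{forb}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\avar}{a.var}
\newcommand{\g}{\mathcal{G}}
\newcommand{\tg}{\tilde{\mathcal{G}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ci}{\perp\!\!\!\perp}

\begin{document}

\title{A short proof of the graphical criterion for comparing\\ conditional instrumental sets}
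\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-stage least squares estimation of a total effect in a linear structural equation model with correlated, possibly non-Gaussian errors. Henckel, Buttensch\"on and Maathuis gave a graphical criterion under which one linearly valid conditional instrumental set is at least as efficient as another. We give a short, self-contained proof of their theorem that needs only finite second moments. It rests on one observation: deleting the edges out of a conditioning set changes no regression residual, and turns an m-separation into an unconditional independence. We also obtain short proofs of their graphical optimality theorem and of their characterization of validity. The latter needs a correction, since with several instruments consistency alone implies neither the graphical validity conditions nor the efficiency comparison.
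\end{abstract}

\section{Introduction}

Suppose that a treatment $X$ and an outcome $Y$ have unobserved common causes, and that the effect of $X$ on $Y$ is to be estimated by two-stage least squares. The analyst has to choose instruments $Z$ and conditioning variables $W$. Given a causal graph, the criteria of \citet{brito2002} and \citet{pearl2009} supply tuples $(Z,W)$ that lead to consistent estimators. There are often many such tuples, and their asymptotic variances can be far apart.

\citet{kuroki2004} compared single instruments that share a conditioning set, and \citet{vansteelandt2018} studied conditioning on covariates that are independent of the instruments. \citet{hbm}, henceforth HBM, proved a criterion that allows both $Z$ and $W$ to vary. This criterion, their Theorem~4.2, underlies their other selection tools, and we call it the main theorem. \citet{wienobst2025} have since built fast algorithms on HBM's validity and optimality results. We know of no proof of the main theorem other than the original one.

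The hard part of that proof is the asymptotic variance formula for non-Gaussian errors, which requires two regression residuals to be independent. HBM adapt an argument developed for adjustment sets by \citet{henckel2022}. They expand the residuals in the errors, attach an open path to each non-zero coefficient, and join the paths in a nested case analysis. Deciding which coefficients vanish requires an enlarged model, the adjustment criterion and a regression identity for singular covariance matrices (their Lemmas C.3--C.5 and C.7). The Gaussian Markov property and two sandwich variance formulas are imported as well.

In this paper we replace all of this by a change of variables. If we solve the structural equations without the edges out of $W$, then the conditioning set keeps its linear span and falls into two independent blocks, one for each of the two separated sets. This single fact gives the independence of the residuals, the bound on the remainder in the limit theorem, and every vanishing partial covariance that is needed. Beyond it we use only least squares algebra, the law of large numbers, the central limit theorem and Slutsky's lemma. The last step, a chain of three inequalities, is that of HBM's Lemma~C.10.

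The ingredients have precedents. Deleting the edges out of a conditioning set is a known way to test d-separation \citep[Chapter~4]{darwiche2009}, and the resulting variables are the counterfactuals of a single world intervention graph \citep{richardson2013}. Subtracting the contribution of an edge from a variable appears in \citet{chen2016} and in HBM's Lemma~B.4. The closest result is that of \citet[Theorem~2.11]{sullivant2010}, who characterize Gaussian conditional independence by a partition of the conditioning set. Our argument realizes such a partition by independent random vectors, for any error distribution. For the description of open walks as chains of treks, see \citet{zhao2024}.

Section~\ref{sec:valid} fixes the meaning of validity, and Section~\ref{sec:eff} states the efficiency results. Appendix~\ref{app:main} contains the entire proof of the main theorem. Appendix~\ref{app:rest}, which that proof does not use, treats HBM's theorems on validity and graphical optimality. References to HBM follow the numbering of the arXiv version.

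\section{Preliminaries}

\noindent\emph{Graphs and m-separation:}
Throughout, $\g$ is an acyclic directed mixed graph with node set $V$. Each node counts among its own ancestors and descendants. Walks may repeat nodes and edges. An interior node of a walk is a collider if both neighbouring edges have an arrowhead at it, and a non-collider otherwise. A \emph{trek} is a walk without colliders. A walk is open given $W$ if all its colliders, and none of its non-colliders, lie in $W$. For disjoint sets $S,T,W$, we write $S\perp_{\g}T\mid W$ if no walk from $S$ to $T$ is open given $W$. This is the walk form of m-separation, which is equivalent to the path form (\citealp{shachter1998}; HBM, Appendix~A.2).

\medskip\noindent\emph{Linear structural equation models:}
A model for $\g$ is a system $V=\A V+\epsilon$ in which $\alpha_{ij}=0$ unless $V_j\to V_i$ is an edge. The errors have mean zero and finite covariance matrix $\Omega=(\omega_{ij})$. The error vectors of two disjoint node sets are independent whenever no bi-directed edge joins the sets. Each variable is a linear combination of the errors of its ancestors.

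\medskip\noindent\emph{Total effects and forbidden nodes:}
The total effect $\tau_{yx}$ is obtained by multiplying the coefficients along each directed path from $X$ to $Y$ and adding the results. We put $\tilde Y=Y-\tau_{yx}X$. The nodes other than $X$ on these paths form the set $\cn(X,Y,\g)$. Their descendants, together with $X$, form $\forb(X,Y,\g)$. Deleting the first edge of each of these paths gives the graph $\tg$.

\medskip\noindent\emph{Residuals and instrumental strength:}
Let $\spn(W)$ be the space of linear combinations of the entries of $W$. Let $\delta_{s.w}$ be $S$ minus its entrywise $L^2$ projection onto $\spn(W)$, and let $\Sigma_{st.w}=E(\delta_{s.w}\delta_{t.w}^\top)$, written $\sigma_{st.w}$ for scalars. The space $\spn(Z,W)$ is the orthogonal sum of $\spn(W)$ and $\spn(\delta_{z.w})$. So for any sets $Z$ and $W$, overlapping or not, the instrumental strength satisfies
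\begin{equation}\label{eq:strength}
\kappa(Z\mid W):=\sigma_{xx.w}-\sigma_{xx.zw}
=\mathrm{var}\{\text{projection of $X$ onto }\spn(\delta_{z.w})\}.
\end{equation}

\medskip\noindent\emph{Two-stage least squares estimator:}
Let $Z$ and $W$ be disjoint subsets of $V\setminus\{X,Y\}$. Whenever $(Z,W)$ is used for estimation we assume that its covariance matrix is invertible, as the estimator requires. Then $\kappa(Z\mid W)=\Sigma_{xz.w}\Sigma_{zz.w}^{-1}\Sigma_{zx.w}$, which is positive exactly when $\Sigma_{xz.w}\neq0$. Given $n$ independent observations, regress $X$ on $(Z,W)$, and then regress $Y$ on the fitted values and $W$. The coefficient of the fitted values is $\hat\tau_{yx}^{z.w}$. Let hats denote quantities computed under the empirical distribution. The part of the fitted values orthogonal to $W$ is $\hat\Sigma_{xz.w}\hat\Sigma_{zz.w}^{-1}\hat\delta_{z.w}$, and regressing $Y=\tau_{yx}X+\tilde Y$ on this part gives
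\begin{equation}\label{eq:tsls}
\hat\tau_{yx}^{z.w}-\tau_{yx}
=\frac{\hat\Sigma_{xz.w}\hat\Sigma_{zz.w}^{-1}\hat\Sigma_{z\ty.w}}
{\hat\Sigma_{xz.w}\hat\Sigma_{zz.w}^{-1}\hat\Sigma_{zx.w}}.
\end{equation}
We write $\avar(\hat\tau_{yx}^{z.w})=v$ if $n^{1/2}(\hat\tau_{yx}^{z.w}-\tau_{yx})$ tends in distribution to $\mathcal N(0,v)$.

\section{Linear validity and consistency}\label{sec:valid}

We begin with the class of tuples to which the main theorem applies. It is given by the three conditions in HBM's Theorem~3.2.

\begin{definition}\label{def:valid}
The tuple $(Z,W)$ is \emph{linearly valid} for $(X,Y)$ in $\g$ if (i) neither $Z$ nor $W$ meets $\forb(X,Y,\g)$, (ii) $Z\not\perp_{\g}X\mid W$, and (iii) $Z\perp_{\tg}Y\mid W$.
\end{definition}

These conditions express the usual requirements of relevance and exogeneity.

\begin{theorem}\label{thm:valid}
The tuple $(Z,W)$ is linearly valid if and only if $\Sigma_{xz.w}\neq0$ in some model for $\g$, and $\Sigma_{z\ty.w}=0$ in every model for $\g$ with $\Sigma_{xz.w}\neq0$.
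\end{theorem}

HBM's Definition~3.1 asks for consistency of $\hat\tau_{yx}^{z.w}$ in place of $\Sigma_{z\ty.w}=0$, and their Theorem~3.2 asserts that this is equivalent to (i)--(iii). By \eqref{eq:tsls}, however, consistency is the single equation $\Sigma_{xz.w}\Sigma_{zz.w}^{-1}\Sigma_{z\ty.w}=0$. It follows from $\Sigma_{z\ty.w}=0$, and is equivalent to it when there is one instrument. With several instruments it is weaker, as is known in econometrics \citep[cf.][]{kolesar2015}, and the asymptotic variance can then contain further terms \citep{hall2003,lee2018}.

\begin{example}[Consistency is not enough]\label{ex:counter}
Let $\g$ have the edges $D\to X\to Y\leftarrow C$ and $X\leftrightarrow Y$, and take $Z=\{C,D\}$ and $W=\emptyset$. Condition (iii) fails. But in every model $C\ci(D,X)$, so $C$ has first-stage coefficient zero, and $\sigma_{d\ty}=0$. The estimator is therefore consistent whenever $\Sigma_{xz}\neq0$.

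Now let the errors be independent standard normal and the edge coefficients one, so that $X=D+\epsilon_x$ and $\tilde Y=C+\epsilon_y$. The estimated first-stage coefficient of $C$ is $\hat\sigma_{c\epsilon_x}+o_p(n^{-1/2})$. That of $D$ tends to one, as do $\hat\sigma_{c\ty}$ and the denominator of \eqref{eq:tsls}. Up to $o_p(n^{-1/2})$, the estimation error is thus the sample mean of $D\tilde Y+C\epsilon_x$, and the asymptotic variance is $3$. For the tuple $(D,\emptyset)$ it is $E(D^2\tilde Y^2)=2$. Yet Conditions (a)--(d) of Theorem~\ref{thm:main} below hold vacuously for $Z_1=D$, $Z_2=\{C,D\}$ and $W_1=W_2=\emptyset$.
\end{example}

\begin{remark}
The main theorem is therefore false if validity is read as consistency alone. We read it as in Definition~\ref{def:valid}, which is the form that HBM use in their efficiency proofs and in their examples.
\end{remark}

\section{Efficiency of linearly valid conditional instrumental sets}\label{sec:eff}

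\subsection{Splitting the conditioning set}\label{sec:split}

The following proposition is the only link between m-separation and probability that the main theorem needs.

\begin{proposition}\label{prop:split}
Suppose that $S\perp_{\g}T\mid W$. In every model for $\g$ there are random vectors $U$ and $U'$, possibly empty, such that $(U,U')$ has the same length and the same span as $W$, and
\[
(\delta_{s.w},U)\ci(\delta_{t.w},U').
\]
In particular, $\Sigma_{st.w}=0$ and $\delta_{t.sw}=\delta_{t.w}$.
\end{proposition}

The last sentence recovers the Markov property for partial covariances \citep{spirtes1998,koster1999}.

\begin{example}[Illustrating Proposition~\ref{prop:split}]
In the graph $S\to B\to C\leftrightarrow T$ we have $S\perp_{\g}T\mid\{B,C\}$. Deleting the edge $B\to C$ replaces $C$ by $C-\alpha_{cb}B=\epsilon_c$. The pair $(B,\epsilon_c)$ spans the same space as $(B,C)$, and $(S,B)\ci(T,\epsilon_c)$. We can take $U=B$ and $U'=\epsilon_c$.
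\end{example}

\subsection{Asymptotic variance formula}

Applying Proposition~\ref{prop:split} to Condition (iii) of Definition~\ref{def:valid} gives the limit distribution of \eqref{eq:tsls}. No moments beyond the second are assumed.

\begin{theorem}[HBM, Theorem~4.1]\label{thm:var}
Suppose that $\de(X,\g)=\{X,Y\}$ and that $(Z,W)$ is linearly valid. In every model for $\g$ with $\Sigma_{xz.w}\neq0$, the estimator $\hat\tau_{yx}^{z.w}$ is asymptotically normal, and
\[
\avar(\hat\tau_{yx}^{z.w})=\frac{\sigma_{\ty\ty.w}}{\kappa(Z\mid W)}
=\frac{\sigma_{\ty\ty.w}}{\sigma_{xx.w}-\sigma_{xx.zw}}.
\]
\end{theorem}

\subsection{Comparing two conditional instrumental sets}\label{sec:compare}

We can now state the main theorem. Its first condition controls the numerator of the variance formula, and the other three control the denominator.

\begin{theorem}[HBM, Theorem~4.2]\label{thm:main}
Suppose that $\de(X,\g)=\{X,Y\}$ and that $(Z_1,W_1)$ and $(Z_2,W_2)$ are linearly valid. Write $W_{1\setminus2}=W_1\setminus W_2$ and $W_{2\setminus1}=W_2\setminus W_1$, and assume that
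\begin{enumerate}
\item[(a)] $W_{1\setminus2}\perp_{\tg}Y\mid W_2$;
\item[(b)] (i) $W_{1\setminus2}\perp_{\g}Z_2\mid W_2$, or (ii) $W_{1\setminus2}\setminus Z_2\perp_{\g}X\mid Z_2\cup W_2$;
\item[(c)] (i) $W_{2\setminus1}\setminus Z_1\perp_{\g}Z_1\mid W_1$ and $W_{2\setminus1}\cap Z_1\perp_{\g}X\mid W_1\cup(W_{2\setminus1}\setminus Z_1)$,\\ or (ii) $W_{2\setminus1}\perp_{\g}X\mid W_1$;
\item[(d)] $Z_1\setminus(Z_2\cup W_{2\setminus1})\perp_{\g}X\mid Z_2\cup W_1\cup W_{2\setminus1}$.
\end{enumerate}
Then every model for $\g$ with $\Sigma_{xz_1.w_1}\neq0$ satisfies $\Sigma_{xz_2.w_2}\neq0$ and
\[
\avar(\hat\tau_{yx}^{z_2.w_2})\leq\avar(\hat\tau_{yx}^{z_1.w_1}).
\]
\end{theorem}

\subsection{A graphically optimal conditional instrumental set}\label{sec:opt}

Following HBM, call a linearly valid tuple $(Z,W)$ \emph{graphically optimal} if no linearly valid tuple has an asymptotic variance that is at most that of $(Z,W)$ in all models with $\Sigma_{xz.w}\neq0$, and strictly smaller in one of them. Let $D_y$ consist of $Y$ and the nodes joined to $Y$ by a bi-directed path that avoids $X$. Define $D_x$ in the same way with $X$ and $Y$ exchanged. HBM's tuple is
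\[
W^o=\{D_y\cup\pa(D_y,\g)\}\setminus\{X,Y\},\qquad
Z^o=\{D_x\cup\pa(D_x,\g)\}\setminus(\{X,Y\}\cup W^o).
\]

\begin{theorem}[HBM, Theorem~4.15]\label{thm:opt}
Suppose that $\de(X,\g)=\{X,Y\}$. If $Z^o$ is non-empty, then $(Z^o,W^o)$ is linearly valid. If $Z^o$ contains a node $B$ with $B\to X$ or $B\leftrightarrow X$, then $(Z^o,W^o)$ is graphically optimal.
\end{theorem}

\section{Discussion}

The proof is short because it never asks which errors enter a given residual with a non-zero coefficient. In the original variables this depends on cancellations between regression coefficients and total effects. In the new variables it suffices to see that two sets of ancestors are disjoint and not joined by a bi-directed edge.

Proposition~\ref{prop:split} does not mention instruments. The proof of Theorem~\ref{thm:var} gives the limit distribution of the sample partial covariance of any two m-separated variables, which may be of use elsewhere. We have not revisited HBM's greedy algorithm, and we do not address their question of a necessary and sufficient comparison criterion.

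\appendix

\section{Proofs for Sections \ref{sec:split}--\ref{sec:compare}}\label{app:main}

\subsection{Proof of Proposition \ref{prop:split}}

\begin{proof}
Let $\g^*$ be $\g$ without the directed edges out of $W$, and let $\A^*$ be $\A$ with the columns indexed by $W$ set to zero. Let $V^*$ solve $V^*=\A^*V^*+\epsilon$, with the same errors. Subtracting the two systems gives
\begin{equation}\label{eq:cut}
V-V^*=(\Id-\A^*)^{-1}(\A-\A^*)V=(\Id-\A)^{-1}(\A-\A^*)V^*.
\end{equation}
So every entry of $V-V^*$ lies both in $\spn(W)$ and in $\spn(W^*)$. Hence these two spaces are equal, and $\delta_{s.w}$ and $\delta_{t.w}$ are the residuals of $S^*$ and $T^*$ on $W^*$.

Nodes in $W$ have no children in $\g^*$, so they are never non-colliders there. A walk in $\g^*$ is therefore open given $W$ as soon as its colliders lie in $W$. Let $P$ be the set of nodes in $W$ that are reached from $S$ by an open walk in $\g^*$, and let $Q=W\setminus P$. No trek in $\g^*$ joins $S\cup P$ to $T\cup Q$. Indeed, such a trek, preceded by an open walk from $S$ if it starts in $P$, would be an open walk from $S$ to $T\cup Q$. This contradicts either $S\perp_{\g}T\mid W$ or the definition of $Q$.

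It follows that the ancestors in $\g^*$ of $S\cup P$ and of $T\cup Q$ form disjoint sets with no bi-directed edge between them. Their error vectors are independent, and so
\[
(S^*,P^*)\ci(T^*,Q^*).
\]
The residual of $S^*$ on $P^*$ is thus orthogonal to $Q^*$ as well, so it equals $\delta_{s.w}$. Likewise, $\delta_{t.w}$ is the residual of $T^*$ on $Q^*$. The claim holds with $U=P^*$ and $U'=Q^*$. Finally, $\delta_{t.w}$ is orthogonal to $\delta_{s.w}$ and $W$, hence to $S$, which gives $\Sigma_{st.w}=0$ and $\delta_{t.sw}=\delta_{t.w}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}

\begin{proof}
As $\de(X,\g)=\{X,Y\}$, the node $Y$ has no children and $\tau_{yx}=\alpha_{yx}$. Replacing $Y$ by $\tilde Y$ therefore gives a model for $\tg$. Put $D=\delta_{z.w}$ and $R=\delta_{\ty.w}$. Since $Z\perp_{\tg}Y\mid W$, Proposition~\ref{prop:split} gives an invertible linear transform $(U,U')$ of $W$ with $(D,U)\ci(R,U')$. Sample residuals on $W$ are unaffected by this transform and by subtracting linear functions of $W$, so
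\[
\hat\Sigma_{z\ty.w}=\hat\Sigma_{dr}-
\begin{pmatrix}\hat\Sigma_{du}&\hat\Sigma_{du'}\end{pmatrix}
\begin{pmatrix}\hat\Sigma_{uu}&\hat\Sigma_{uu'}\\ \hat\Sigma_{u'u}&\hat\Sigma_{u'u'}\end{pmatrix}^{-1}
\begin{pmatrix}\hat\Sigma_{ur}\\ \hat\Sigma_{u'r}\end{pmatrix}.
\]
By independence, the product of an entry of $(D,U)$ and an entry of $(R,U')$ has mean zero and finite variance, so its sample mean is $O_p(n^{-1/2})$. By the law of large numbers, $\hat\Sigma_{du}$ and $\hat\Sigma_{u'r}$ tend to zero, while $\hat\Sigma_{uu}$ and $\hat\Sigma_{u'u'}$ have invertible limits. After blockwise inversion, the subtracted term is
\[
\begin{pmatrix}o_p(1)&O_p(n^{-1/2})\end{pmatrix}
\begin{pmatrix}O_p(1)&O_p(n^{-1/2})\\ O_p(n^{-1/2})&O_p(1)\end{pmatrix}
\begin{pmatrix}O_p(n^{-1/2})\\ o_p(1)\end{pmatrix}=o_p(n^{-1/2}).
\]
The vector $DR$ has covariance matrix $E(R^2)E(DD^\top)$. By the central limit theorem, $n^{1/2}\hat\Sigma_{z\ty.w}$ therefore tends in distribution to $\mathcal N(0,\sigma_{\ty\ty.w}\Sigma_{zz.w})$. Slutsky's lemma applied to \eqref{eq:tsls} now gives a centred normal limit with variance
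\[
\frac{\sigma_{\ty\ty.w}\,\Sigma_{xz.w}\Sigma_{zz.w}^{-1}\Sigma_{zx.w}}{\kappa(Z\mid W)^2}
=\frac{\sigma_{\ty\ty.w}}{\kappa(Z\mid W)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Adding regressors cannot increase a residual variance. So Condition (a) and Proposition~\ref{prop:split}, applied in $\tg$, give $\sigma_{\ty\ty.w_2}=\sigma_{\ty\ty.w_1w_2}\leq\sigma_{\ty\ty.w_1}$. With $\bar W=W_1\cup W_2$, we claim that
\begin{equation}\label{eq:chain}
\kappa(Z_1\mid W_1)\leq\kappa(Z_1\mid\bar W)\leq\kappa(Z_2\mid\bar W)\leq\kappa(Z_2\mid W_2).
\end{equation}
We use two rules, both immediate from Proposition~\ref{prop:split} and \eqref{eq:strength}:
\begin{align}
S\perp_{\g}X\mid W\quad&\Longrightarrow\quad\sigma_{xx.sw}=\sigma_{xx.w},\label{eq:rule1}\\
S\perp_{\g}Z\mid W\quad&\Longrightarrow\quad\kappa(Z\mid S\cup W)=\kappa(Z\mid W).\label{eq:rule2}
\end{align}

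For the first inequality we add $W_{2\setminus1}$ to $W_1$. Under (c)(ii), Rule~\eqref{eq:rule1} shows that this leaves the first term of $\sigma_{xx.w_1}-\sigma_{xx.z_1w_1}$ unchanged, while the second can only decrease. Under (c)(i), we first add $W_{2\setminus1}\setminus Z_1$, which preserves the strength by Rule~\eqref{eq:rule2}, and then add $W_{2\setminus1}\cap Z_1$ by the argument just given.

For the second inequality, (d) and Rule~\eqref{eq:rule1} give $\sigma_{xx.z_2\bar w}=\sigma_{xx.z_1z_2\bar w}\leq\sigma_{xx.z_1\bar w}$.

The third inequality is an equality under (b)(i), by Rule~\eqref{eq:rule2}. Under (b)(ii), Rule~\eqref{eq:rule1} gives $\sigma_{xx.z_2\bar w}=\sigma_{xx.z_2w_2}$, while $\sigma_{xx.\bar w}\leq\sigma_{xx.w_2}$.

This proves \eqref{eq:chain}. If $\Sigma_{xz_1.w_1}\neq0$, then all four strengths are positive, so $\Sigma_{xz_2.w_2}\neq0$. Theorem~\ref{thm:var} applies to both tuples and gives the result.
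\end{proof}

\section{Proofs for Sections \ref{sec:valid} and \ref{sec:opt}}\label{app:rest}

\subsection{A preparatory result}

Let $\Theta(\g)$ be the set of pairs $(\A,\Omega)$ with the zeros prescribed by $\g$ and with $\Omega$ positive definite. It is open in the space of the free entries, and each of its points defines a Gaussian model for $\g$. Partial covariances and regression coefficients are continuous rational functions on $\Theta(\g)$. Such a function either vanishes identically or is non-zero on a dense open set. The next lemma is the known completeness of m-separation \citep{spirtes1998}; we include a proof.

\begin{lemma}\label{lem:complete}
If $S\not\perp_{\g}T\mid W$, then $\Sigma_{st.w}\neq0$ on a dense open subset of $\Theta(\g)$.
\end{lemma}

\begin{proof}
It suffices to find one such point. Let $\g^*$ be as in the proof of Proposition~\ref{prop:split}. An open walk from $S$ to $T$ lies in $\g^*$, and its colliders cut it into treks. So there is a sequence $N_0\in S$, $N_1,\dots,N_k\in W$, $N_{k+1}\in T$ in which consecutive nodes are joined by treks in $\g^*$. Take a shortest one. Its nodes are distinct, and only consecutive ones are joined by such treks.

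Let all error variances be one. Give a small positive weight to the edges of $\g^*$ that avoid $W\setminus\{N_1,\dots,N_k\}$, and weight zero to all other edges. The remaining nodes of $W$ are then isolated. The treks above keep positive weights, since they have no interior node in $W$. Expanding $\Sigma_{vv}=(\Id-\A)^{-1}\Omega(\Id-\A)^{-\top}$ shows that the covariance matrix of $(N_0,\dots,N_{k+1})$ is tridiagonal with positive entries next to the diagonal. Its submatrix with rows $N_0,\dots,N_k$ and columns $N_1,\dots,N_{k+1}$ is therefore triangular and invertible. By the Schur complement formula, its determinant is $\pm\sigma_{n_0n_{k+1}.w}\det\mathrm{cov}(N_1,\dots,N_k)$. Hence $\sigma_{n_0n_{k+1}.w}\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:valid}}

\begin{proof}
By Proposition~\ref{prop:split} and Lemma~\ref{lem:complete}, Condition (ii) holds exactly when $\Sigma_{xz.w}\neq0$ in some model. We assume (ii) from now on.

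Suppose that (i) and (iii) hold. Set to zero the coefficients of the edges missing from $\tg$, and let $V^*$ solve the resulting system. Identity \eqref{eq:cut} holds for this choice of $\A^*$ too. It shows that $V^*$ agrees with $V$ outside $\forb(X,Y,\g)$ and that $Y-Y^*=\tau_{yx}X$. So $(Z^*,W^*,Y^*)=(Z,W,\tilde Y)$, and Proposition~\ref{prop:split} in $\tg$ gives $\Sigma_{z\ty.w}=0$.

Conversely, suppose that $\Sigma_{z\ty.w}=0$ whenever $\Sigma_{xz.w}\neq0$. By density, $\Sigma_{z\ty.w}$ vanishes on all of $\Theta(\g)$. On $\Theta(\tg)\subseteq\Theta(\g)$ we have $\tilde Y=Y$, so Lemma~\ref{lem:complete} gives (iii).

To prove (i), write $\delta_{z.w}=\sum_ka_k\epsilon_k$ and $\delta_{\ty.w}=\sum_kb_k\epsilon_k$, and differentiate the identity $\sum_{i,j}a_i\omega_{ij}b_j=0$ with respect to $\omega_{kk}$. The coefficients depend on $\Omega$ only through the regression coefficients on $W$. So the derivative of either residual is a linear function of $W$, and is orthogonal to the other residual. What remains is
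\begin{equation}\label{eq:product}
a_kb_k=0\quad\text{on $\Theta(\g)$, for every node $K$.}
\end{equation}
If (i) fails, there is a directed path $q$ that starts with an edge $X\to M$, where $M\in\cn(X,Y,\g)$, and meets $Z\cup W$ exactly in its last node $F$. Fix $K\in\{X,M\}$ and add a new node $L$ with the single edge $L\to K$. Walk from $L$ along $q$ to $F$. If $F\in W$, return along $q$ to $X$ and continue along an open walk to $Z$, which exists by (ii). In either case we obtain a walk from $L$ to $Z$ that is open given $W$. By Lemma~\ref{lem:complete}, some Gaussian model for the enlarged graph has $\Sigma_{zl.w}\neq0$. Absorbing $\alpha_{kl}L$ into $\epsilon_k$ gives a point of $\Theta(\g)$ at which $\Sigma_{zl.w}=\alpha_{kl}\sigma_{ll}a_k$. So $a_k$ is non-zero on a dense set, and by \eqref{eq:product} both $b_x$ and $b_m$ vanish identically.

Now give coefficient one to the edges of one directed path from $X$ to $Y$ that starts with $X\to M$, and coefficient zero to all other edges. The errors $\epsilon_x$ and $\epsilon_m$ enter each variable in $W$ with equal coefficients, and they enter $\tilde Y=Y-X$ with coefficients $0$ and $1$. Thus $b_m-b_x=1$, a contradiction.
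\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}

We keep HBM's two separation statements and their distinction between $W\supseteq W^o$ and $W\not\supseteq W^o$. In the second case we use a model supported on one walk and one further edge.

\begin{proof}
Let $V'=V\setminus\{X,Y\}$. We first show that
\begin{equation}\label{eq:blanket}
V'\setminus W^o\perp_{\tg}Y\mid W^o,\qquad
V'\setminus(Z^o\cup W^o)\perp_{\g}X\mid Z^o\cup W^o.
\end{equation}
Suppose that a walk in $\tg$ from $Y$ to $V'\setminus W^o$ is open given $W^o$. Neither $X$ nor $Y$ is interior to it, as they have no children in $\tg$ and are not conditioned on. The first edge has an arrowhead at $Y\in D_y$. Whenever the walk leaves a node of $D_y$ by an edge with an arrowhead at that node, the next node lies in $W^o$ and so must be a collider. That node then lies in $D_y$ and is left in the same way. Hence the walk cannot end, which is absurd. An open walk violating the second statement avoids $Y$ and so lies in $\tg$, and the same argument applies with $D_x$. By Proposition~\ref{prop:split},
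\begin{equation}\label{eq:minimal}
\sigma_{\ty\ty.w^o}=\sigma_{\ty\ty.v'},\qquad\sigma_{xx.z^ow^o}=\sigma_{xx.v'}.
\end{equation}

Each node of $Z^o$ is joined to $X$ by a walk whose interior nodes are colliders in $Z^o\cup W^o$. From its last node in $Z^o$ onwards, this walk is open given $W^o$. Together with \eqref{eq:blanket} and $\forb(X,Y,\g)=\{X,Y\}$, this proves validity when $Z^o\neq\emptyset$.

Now let $B$ be as in the theorem and let $(Z,W)$ be linearly valid. If $W\supseteq W^o$, then \eqref{eq:minimal} gives $\sigma_{\ty\ty.w}\geq\sigma_{\ty\ty.w^o}$ and $\kappa(Z\mid W)\leq\kappa(Z^o\mid W^o)$. By Theorem~\ref{thm:var}, $(Z,W)$ is never strictly more efficient than $(Z^o,W^o)$.

Otherwise, join a node of $W^o\setminus W$ to $Y$ by a walk whose interior nodes are colliders in $W^o$. From its last node $C\in W^o\setminus W$ onwards, this walk is open given $W$. Keep only the edges of that segment and one edge between $B$ and $X$. By Lemma~\ref{lem:complete} for this subgraph, we can choose their parameters so that $\sigma_{cy.w}\neq0$ and $\sigma_{bx}\neq0$. At this point of $\Theta(\g)$ we have $\tilde Y=Y$ and $X\ci W^o$. So \eqref{eq:minimal} gives
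\[
\sigma_{\ty\ty.w^o}\leq\sigma_{\ty\ty.cw}<\sigma_{\ty\ty.w},\qquad
\kappa(Z^o\mid W^o)=\sigma_{xx}-\sigma_{xx.v'}\geq\kappa(Z\mid W),
\]
and $\kappa(Z^o\mid W^o)>0$ because $\sigma_{bx}\neq0$. Hence
\[
\kappa(Z^o\mid W^o)/\sigma_{\ty\ty.w^o}>\kappa(Z\mid W)/\sigma_{\ty\ty.w}.
\]
This inequality persists on a neighbourhood in $\Theta(\g)$, which by Lemma~\ref{lem:complete} contains a point with $\Sigma_{xz.w}\neq0$. There Theorem~\ref{thm:var} applies to both tuples, and $(Z^o,W^o)$ has the strictly smaller asymptotic variance.
\end{proof}

\end{document}
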